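\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbf W}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title[Maximal and minimal curves of genus five]
{Maximal and minimal curves of genus five in characteristic two}
\author{Claude}
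\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a maximal curve of genus five over $\F_{2^{2m}}$ exists
if and only if $m\ge4$, and that a minimal one exists if and only if
$m\ge5$. Over $\F_{256}$ there are exactly four maximal curves of genus
five, and we give their equations. Nonexistence and classification come
from a description of the supersingular curves of genus five with
$a$-number at least two. Such a curve is either a twist of a fiber
product of two Artin--Schreier curves, or has the zeta function of a
hyperelliptic curve. Existence is proved by controlling the signs of
three quadratic character sums.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By the Hasse--Weil theorem, the number of rational points of a curve $C$
of genus $g$ over $\F_Q$ differs from $Q+1$ by at most $2g\sqrt Q$.
For $Q=q^2$, one says that $C$ is maximal, respectively minimal, if
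\[
 \#C(\F_{q^2})=q^2+1+2gq,\qquad\text{respectively}\qquad
 \#C(\F_{q^2})=q^2+1-2gq.
\]
In both cases we call $C$ extremal. As usual, $N_Q(g)$ is the maximum of
$\#C(\F_Q)$ over all curves of genus $g$.

This paper concerns extremal curves of genus five over the fields
$\F_{2^{2m}}$. In genus three, Nart and Ritzenthaler~\cite{NR} showed
that maximal curves exist exactly for $m\ge3$, and minimal curves exactly
for $m\ge4$. In genus five, the curve $y^2+y=x^{11}$ and its quadratic
twists give examples when $5\mid m$. It is classical that there is no
maximal curve for $m\le2$, and Almeida Filho, Tafazolian and
Vieira~\cite{ATV} recently proved the same for $m=3$, obtaining
$N_{64}(5)=140$. The next case, $\F_{256}$, is listed as open
in~\cite[Remark~4.4(5)]{ATT}. We settle the question for every $m$, on
both sides of the Hasse--Weil interval.

\begin{theorem}\label{thm:main}
Let $m$ be a positive integer.
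\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item A maximal curve of genus five over $\F_{2^{2m}}$ exists if and only
if $m\ge4$. In particular, $N_{2^{2m}}(5)=2^{2m}+1+10\cdot2^m$ for all
$m\ge4$.
\item A minimal curve of genus five over $\F_{2^{2m}}$ exists if and only
if $m\ge5$.
\item Up to $\F_{256}$-isomorphism, there are exactly four maximal curves
of genus five over $\F_{256}$. They are
\[
 C_\alpha:\qquad y^2+y=x^3+\alpha^7x,\qquad
 z^2+z=\alpha^3x^5+\alpha^4x^3+x,
\]
where $\alpha\in\F_{16}$ runs over the roots of $X^4+X+1$.
\end{enumerate}
\end{theorem}

On an extremal curve over $\F_{2^{2m}}$, the Cartier operator satisfies
$\Ca^m=0$. The argument of~\cite{ATV} depends on $\Ca^3=0$, which is not
available over $\F_{256}$. For all $m\le4$, however, the curve is
supersingular and its $a$-number $a(C)=\dim\ker\Ca$ is at least two.
We show that these two properties suffice.

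\begin{theorem}\label{thm:structural}
Let $C/\F_Q$ be a supersingular curve of genus five in characteristic
two with $a(C)\ge2$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $C$ is given over $\F_Q$ by equations
\[
 y^2+y=p(x),\qquad z^2+z=\tau y+f(x),
\]
where $\tau\in\F_Q$, and $p,f$ are polynomials of degrees three and five.
\item $C$ has the same zeta function as a curve $y^2+y=f(x)$, where
$f\in\F_Q[x]$ has degree eleven.
\end{enumerate}
\end{theorem}

Following~\cite{ATV}, we study the pencil of the canonical theta
characteristic and the canonical equations adapted to it. In place of the
condition $\Ca^3=0$, we use Katz's sharp slope estimate for the
Dieudonn\'e module. Together with duality, it excludes the trigonal case
and leaves three normal forms. One of them is eliminated by expanding a
differential modulo four on a lift of the curve. The idea of testing
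slopes on such expansions comes from Scholten and Zhu~\cite{SZ}.
The other two forms lead to the alternatives of the theorem.

Over an algebraic closure, the curves in~(i) belong to the fiber products
of van der Geer and van der Vlugt~\cite{GV95}; see also the family of
Dragutinovi\'c~\cite{Dra}. Their point counts are governed by three
quadratic forms over $\F_2$. For $m\ge5$ we show that the signs of all
three character sums can be prescribed. For $m=4$ the product of the
signs is forced, which is why maximal curves exist over $\F_{256}$ and
minimal curves do not.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Theorem~\ref{thm:structural} is proved in
Sections~\ref{sec:trigonal}--\ref{sec:points}. The fiber products are
analyzed in Section~\ref{sec:fiber}, and Theorem~\ref{thm:main} is deduced
in Section~\ref{sec:application}. The appendix counts the points of
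$C_\alpha$ by hand.

\section{Preliminaries}\label{sec:prelim}

All curves are smooth, projective and geometrically irreducible, and
affine equations stand for the corresponding smooth model. From now on
$Q$ is a power of two and $k=\overline{\F}_2$. Gonality and cohomology are
taken over $k$. For a vector or matrix $A$, we write $A^{(2)}$ and
$A^{(1/2)}$ for the entrywise square and square root.

\subsection{The Cartier operator and the half-canonical pencil}

If $z$ is a separating function on $C$, then
\[
 \Ca(h\,dz)=\sqrt{dh/dz}\;dz .
\]
Thus $\Ca(h^2\eta)=h\Ca(\eta)$, and in a local parameter $\Ca$ sends
$\sum a_jt^j\,dt/t$ to $\sum\sqrt{a_{2j}}\,t^j\,dt/t$. Kernels and ranks
of powers of $\Ca$ always refer to the space $\Omega$ of regular
differentials. The canonical theta characteristic $\theta$ is the class
of $\frac12\divi(dz)$. It is defined over the field of definition of $C$,
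and squaring is a bijection $H^0(C,\theta)\to\ker\Ca$;
see~\cite[Section~3]{SV}.

Let $C$ be nonhyperelliptic of genus five with $a(C)\ge2$. Then $a(C)=2$
by Clifford's theorem. Given a basis $s_0,s_1$ of $H^0(C,\theta)$, we put
\[
 x=s_0/s_1,\qquad \omega=s_1^2,\qquad\text{so that}\qquad
 \ker\Ca=\langle\omega,x^2\omega\rangle .
\]
The differential $x\omega=s_0s_1$ is regular and is not in $\ker\Ca$.
Modulo $\ker\Ca$, a change of basis only multiplies it by a nonzero
constant.

\subsection{The Dieudonn\'e module}

Let $\WW$ be the ring of Witt vectors of $k$. Put
$M=H^1_{\mathrm{cris}}(C/\WW)$, with its operators $F,V$ satisfying
$FV=VF=2$, and $H=M/2M=H^1_{\mathrm{dR}}(C)$. By~\cite{Oda}, on $H$ we have
\[
 \ker F=VH=\Omega,\qquad \ker V=FH,\qquad V|_\Omega=\Ca,\qquad
 H/\Omega=H^1(C,\OO_C).
\]
The cup product induces Serre duality between $\Omega$ and $H/\Omega$,
and $F,V$ are adjoint for it. Hence
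\begin{equation}\label{eq:duality}
 (V^iH)^\perp=\ker F^i,\qquad (F^iH)^\perp=\ker V^i.
\end{equation}
If $C$ is supersingular of genus $g$, the sharp slope
estimate~\cite[Section~1.5]{Katz79} gives
$F^{g+n}M\subseteq2^{\lceil n/2\rceil}M$ for all $n\ge1$. By duality the
same holds for $V$. For $g=5$ and $n=3$, this reads
\begin{equation}\label{eq:katz}
 V^8M\subseteq4M.
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $\widetilde C/\WW$ be a smooth proper lift of $C$, and let $t$ be a
formal parameter along a $\WW$-point. Let
$\tilde\eta=\sum_{j\ge1}a_jt^j\,dt/t$ be a regular differential on
$\widetilde C$. If its class in $M=H^1_{\mathrm{dR}}(\widetilde C/\WW)$
satisfies $V^5\tilde\eta\in4M$, then $a_{32j}\equiv0\pmod4$ for all $j$.
\end{lemma}
\begin{proof}
Formal expansion is a map $M\to\WW[[t]]\,dt/d\WW[[t]]$. It commutes with
$F$, which acts on the target through $t\mapsto t^2$ and the Frobenius
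$\sigma$ of $\WW$; see~\cite[Sections~V--VI]{Katz81}.
Write $V^5\tilde\eta=4e$. Applying $F^5$ and dividing by four in the free
module $M$ gives $8\tilde\eta=F^5e$. If $e$ expands to
$\sum b_jt^j\,dt/t$, it follows that
$8a_{32j}\equiv32\,\sigma^5(b_j)\pmod{32j}$.
\end{proof}

\subsection{Extremal curves and character sums}

For maximal curves, the vanishing in the next lemma
is~\cite[Theorem~3.3]{GT}.

\begin{lemma}\label{lem:extremal}
An extremal curve over $\F_{2^{2m}}$ is supersingular and satisfies
$\Ca^m=0$. If its genus is five and $m\le4$, then $a(C)\ge2$.
\end{lemma}
\begin{proof}
The Frobenius endomorphism of the Jacobian is semisimple, so it equals
$\pm2^m$. On the Dieudonn\'e module over $\F_{2^{2m}}$ we get
$V^m=\pm F^m$. Thus $\Ca^m\Omega=V^{m+1}H=0$, and
$\dim\Omega\le m\,a(C)$.
\end{proof}

On a finite field $K$ of characteristic two, $\Tr$ is the absolute trace
and $\psi=(-1)^{\Tr}$. Note that $\psi(u^2)=\psi(u)$. For $f\in\F_Q[x]$ put
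\[
 S(f)=\sum_{x\in\F_Q}\psi(f(x)).
\]
Adding a polynomial $h^2+h$, we can remove all positive even powers of
$x$ from $f$; the result is called reduced. If $f$ has degree $2g+1$,
the curve $y^2+y=f(x)$ has genus $g$ and $Q+1+S(f)$ rational points.

\section{The trigonal case}\label{sec:trigonal}

In this section and the next, $C/\F_Q$ is a nonhyperelliptic
supersingular curve of genus five with $a(C)=2$. The operator $\Ca$ is
nilpotent on $\Omega$, with blocks of sizes $(3,2)$ or $(4,1)$.
In particular, $\Ca^4=0$. The following lemma replaces the hypothesis
$\Ca^3=0$.

\begin{lemma}\label{lem:key}
We have $\Ca^3(x\omega)=0$. If $\Ca^3\ne0$, then moreover
$V^5\tilde\eta\in4M$ for every $\tilde\eta\in M$ whose image in $H$ lies
in $\ker\Ca^2$.
\end{lemma}
\begin{proof}
We may assume that the blocks are $(4,1)$. The spaces $V^iH$, for
$i=1,\dots,5$, then have dimensions $5,3,2,1,0$, and
by~\eqref{eq:duality} so do the spaces $F^iH$. Choose $s_1$ so that
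$V^4H=k\omega$. The dimensions show that $F^2H\cap\ker F=F^4H$.
This is a line $k\omega^*$ contained in $\ker F\cap\ker V=\ker\Ca$.

\smallskip\noindent\emph{First, $F^4H=V^4H$.}
Take $e\in M$ such that $V^4e$ lifts $\omega$. Since $\omega\in FH$ and
$2M\subseteq FM$, we can write $V^4e=F\tilde\xi$.
By~\eqref{eq:katz}, $2V^3\tilde\xi=V^8e\in4M$. The image $\xi\in H$ of
$\tilde\xi$ therefore satisfies
\[
 F\xi=\omega,\qquad F^2\xi=0,\qquad V^3\xi=0.
\]
By~\eqref{eq:duality}, $\xi$ is orthogonal to $\omega$ and $\omega^*$.
If these were independent, then $\xi$ would lie in
$(\ker F\cap\ker V)^\perp=VH+FH$. This would give
$\omega=F\xi\in F^2H\cap\ker F=k\omega^*$, which is absurd.

\smallskip\noindent\emph{Next, $x\omega\in\Ca\Omega$.}
Write $\omega=dz$. At each point $P$, write $z=a_P^2+b_P^2t_P$ with $t_P$
a local parameter. Let $h\in\{1,x\}$. Since
$h^2\omega=(hb_P)^2dt_P$ is regular, the function $h^2z+(ha_P)^2$ is
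regular at $P$. Hence the repartition $(ha_P)_P$ defines a class
$\xi_h\in H^1(C,\OO_C)=H/\ker F$ whose image under $F$ is
$d(h^2z)=h^2\omega$. Thus $\xi_1,\xi_x$ form a basis of
$\ker F^2/\Omega$, which is the annihilator of $\Ca\Omega=V^2H$.
The formula $\langle\xi_h,\eta\rangle=\sum_P\Res_P(ha_P\eta)$ gives
\[
 \langle\xi_1,x\omega\rangle=\langle\xi_x,\omega\rangle,\qquad
 \langle\xi_x,x\omega\rangle=\langle\xi_1,x^2\omega\rangle .
\]
The first value is zero because $\omega\in\Ca\Omega$. As
$\omega\in F^4H$, the class $\xi_1$ has a representative in
$FH=(\ker V)^\perp$, so the second value is zero too. Therefore
$x\omega\in\Ca\Omega$, and $\Ca^3(x\omega)=0$.

\smallskip
Finally, $\ker\Ca^2=\Ca^2\Omega+\ker\Ca$. So $\tilde\eta=V^3e_1+Fe_2$,
where the image of $e_2$ in $H$ lies in $\ker F^2$. The first step
and~\eqref{eq:duality} give $\ker F^4=\ker V^4$, whence $V^4e_2\in2M$.
Now $V^5\tilde\eta=V^8e_1+2V^4e_2\in4M$ by~\eqref{eq:katz}.
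\end{proof}

\begin{proposition}\label{prop:trigonal}
The curve $C$ is not trigonal.
\end{proposition}
\begin{proof}
Let $A$ be a pencil of degree three. By the base-point-free pencil trick,
the map $H^0(A)\otimes H^0(\theta)\to H^0(A+\theta)$ has kernel
$H^0(\theta-A)$. Its target has dimension $3+h^0(\theta-A)$, so
$h^0(\theta-A)>0$. Thus $\theta\sim A+P$, and $P$ is a base point of
$|\theta|$.

We have $K_C-A\sim A+2P$ and $h^0(A+2P)=3$. The map
$H^0(A)\otimes H^0(A+2P)\to\Omega$ has the one-dimensional kernel
$H^0(2P)$, so it is onto. The sections of $A+2P$ vanishing twice at $P$
form a hyperplane. If a nonzero section of $A$ vanished twice at $P$,
we would therefore get $h^0(K_C-2P)\ge4$, and $C$ would be hyperelliptic.

Hence we may choose $s_1,s_0$ of orders one and two at $P$. Then
$x\omega$, $\Ca(x\omega)$ and $\Ca^2(x\omega)$ have orders three, one and
zero at $P$. Every element of $\ker\Ca$ vanishes at $P$, so
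$\Ca^3(x\omega)\ne0$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{Normal forms for the half-canonical cover}\label{sec:normal}

By Proposition~\ref{prop:trigonal}, the pencil $|\theta|$ has no base
point and $x$ has degree four. The function $x$ is separating, since
otherwise $\sqrt x$ would have degree two. By Lemma~\ref{lem:key}, we can
choose $s_0,s_1$ over $\F_Q$ so that
\begin{equation}\label{eq:choice}
 \text{the last nonzero term of }\ \Ca(x\omega),\ \Ca^2(x\omega)\
 \text{ is a multiple of }\omega .
\end{equation}
Affine changes of $x$ preserve this condition.

We start from the equations used in~\cite[Section~4]{ATV}. Extend
$\omega,x\omega,x^2\omega$ by $T\omega,U\omega$ to an $\F_Q$-rational basis
of $\Omega$. The canonical curve is cut out by three quadrics, one of which
is $(x\omega)^2=\omega\cdot x^2\omega$. The other two have no common zero
on the vertex line of this quadric, and some combination of them restricts
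to a nonzero square there. After linear changes over $\F_Q$, they become
\begin{equation}\label{eq:general}
 T^2+L_1T+L_2U=P_1,\qquad U^2+\ell TU+L_3T+L_4U=P_2,
\end{equation}
with $\ell\in\F_Q$ and $L_i,P_i\in\F_Q[x]$, where $\deg L_i\le2$ and
$\deg P_i\le4$. The functions $1,T,U,TU$ span $k(C)$ over $k(x)$, so they
are a basis. The chart at infinity has coordinates $u=1/x$, $\bar T=u^2T$,
$\bar U=u^2U$, and its equations are~\eqref{eq:general} multiplied by
$u^4$. Both charts are smooth.

Let $\Delta$ be the Jacobian determinant of~\eqref{eq:general} with respect
to $T,U$, and let a prime denote $d/dx$. By adjunction, we may scale
$\omega$ so that $\omega=dx/\Delta$. Then
$\Ca(h\omega)=\sqrt{(h\Delta)'}\,\omega$. Since $\Ca(\omega)=0$, we obtain
\begin{equation}\label{eq:cartier}
 \Delta'=0,\qquad \Ca(h\omega)=\sqrt{\Delta h'}\;\omega .
\end{equation}
Note that each $L_i'$ is a constant.

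\begin{lemma}\label{lem:ell}
In~\eqref{eq:general}, we have $\ell=0$.
\end{lemma}
\begin{proof}
Assume that $\ell\ne0$. We first determine the equations, and then show
that they violate the second assertion of Lemma~\ref{lem:key}.

\smallskip\noindent\emph{The equations.}
Rescale $T$ and translate $T,U$ by quadratic polynomials, so that $\ell=1$
and $L_3=L_4=0$. Then $\Delta=L_1T+L_2U=T^2+P_1$. By~\eqref{eq:cartier},
$P_1=L_0^2$ with $\deg L_0\le2$, and $\Ca(x\omega)=(T+L_0)\omega$. This is
not in $\ker\Ca$, so~\eqref{eq:choice} says that $\Delta(T'+L_0')$ is a
nonzero constant. Differentiating~\eqref{eq:general} gives
\[
 \Delta T'=T(L_1'T+L_2'U)+L_2P_2',\qquad
 \Delta U'=U(L_1'T+L_2'U)+L_1P_2'.
\]
In particular,
\[
 \Delta(T'+L_0')=L_2'\,TU+(L_0'+L_1')(L_1T+L_2U)+L_1'P_1+L_2P_2'.
\]
Hence $L_2'=0$ and $L_0'=L_1'$, and so $\Delta U'=L_1'U^2+(L_1P_2)'$.
The subspace $\langle1,x,x^2,T\rangle\omega$ is stable under $\Ca$, and on
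the quotient $\Ca$ sends $U\omega$ to $\sqrt{L_1'}\,U\omega$. Nilpotence
forces $L_1'=0$. It follows that $L_2$ and $P_2'$ are nonzero constants, and
\[
 \Ca(T\omega)=\sqrt{L_2P_2'}\;\omega,\qquad
 \Ca(U\omega)=\sqrt{L_1P_2'}\;\omega .
\]
As $\Ca$ has rank three, the square $L_1$ is not constant. Thus
$\Ca^3(U\omega)\ne0$.

After scaling $T,U$ by a common factor and making an affine change of $x$,
we have $L_2=1$ and $L_1=x^2$. Write $t=T$. The equations are now
\begin{equation}\label{eq:bad}
 U=Y^2+x^2t,\qquad U^2+tU=R^2+\nu^2x,
\end{equation}
where $\nu\ne0$, $Y=t+(\beta x+\gamma)^2$ and $R=r_2x^2+r_1x+r_0$.
At infinity they read
\[
 u^2\bar U=\bar T^2+\bar T+\beta^4+\gamma^4u^4,\qquad
 \bar U^2+\bar T\bar U=(r_2+r_1u+r_0u^2)^2+\nu^2u^3 .
\]
If $\beta=0$, the point $(u,\bar T,\bar U)=(0,0,r_2)$ is singular.
Therefore $\beta\ne0$. We also have $\Delta=Y^2$ and $dt=\nu^2\omega$.

\smallskip\noindent\emph{A lift modulo four.}
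Lift the constants to $\WW$, keeping their names, and put
\[
 \widetilde U=t^2+x^2t+\beta^4x^4+\gamma^4,\qquad
 \Phi=\widetilde U^2+t\widetilde U+r_2^2x^4+r_1^2x^2+r_0^2+\nu^2x .
\]
These formulas, together with the quadric relating $1,x,x^2$, lift the
three canonical quadrics. They define a smooth complete intersection
$\widetilde C\subset\PP^4_{\WW}$ with affine chart $\Phi(x,t)=0$.
By adjunction, $\tilde\eta=\nu^2t\,dt/\Phi_x$ is regular on $\widetilde C$.
Since $\Phi_x\equiv\nu^2+2x(t+r_1)^2\pmod4$, we have
\[
 \tilde\eta\equiv t\,dt+2\nu^{-2}\eta\pmod4,\qquad
 \eta=xt(t+r_1)^2\,dt .
\]
By Hensel's lemma, there is a $\WW$-point with $t=0$ along which $t$ is a
formal parameter. The reduction $t\,dt$ of $\tilde\eta$ lies in
$\ker\Ca^2$. By Lemmas~\ref{lem:key} and~\ref{lem:expansion}, the
coefficient of $t^{32j}\,dt/t$ in $\tilde\eta$ is divisible by four for
every $j$. This means that $\Ca^5(\eta)=0$ on $C$.

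\smallskip\noindent\emph{The computation of $\Ca^5(\eta)$.}
We have $dx/dt=Y^2/\nu^2$, and~\eqref{eq:bad} gives
$\nu^2x+tY^2=(U+xt+R)^2$. Hence
\[
 \Ca(x\,dt)=\nu^{-1}Y\,dt,\qquad \Ca(xt\,dt)=\nu^{-1}(U+xt+R)\,dt .
\]
So $\nu\,\Ca(\eta)/dt$ equals
\[
 (t+r_1)(U+xt+R)
 =xt^2+r_2x^2t+(U+R)^2+\bigl(\nu^2x+r_0t+r_1(U+R)\bigr).
\]
After multiplication by $dt$, the last three summands are killed by
$\Ca^4$. Indeed, $\Ca(x^2t\,dt)=x\,dt$ is killed by $\Ca^3$, the next
summand is exact, and the last is regular. For the first summand,
\[
 \Ca(xt^2\,dt)=\nu^{-1}tY\,dt,\qquad \Ca(tY\,dt)=(\beta x+\gamma)\,dt .
\]
Since $\beta\ne0$ and $\Ca^2(x\,dt)\ne0$, we get $\Ca^4(xt^2\,dt)\ne0$.
Thus $\Ca^5(\eta)\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:normal}
After changes of coordinates over $\F_Q$, the equations~\eqref{eq:general}
take one of the forms
\begin{align}
 T^2+T&=P_1,& U^2+U&=(sx^2+rx+\tau)T+P_2,& s&\ne0,\label{eq:formA}\\
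 T^2+x^2T+U&=P_1,& U^2+\tau^2T&=P_2,& \tau&\ne0.\label{eq:formB}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ell}, the equations are $v^{(2)}+Lv=P$, where
\[
 v=\begin{pmatrix}T\\U\end{pmatrix},\qquad
 P=\begin{pmatrix}P_1\\P_2\end{pmatrix},\qquad
 L=\begin{pmatrix}L_1&L_2\\L_3&L_4\end{pmatrix}=Ax^2+Bx+L(0).
\]
Here $\Delta=\det L$ and $\Ca(x\omega)=\sqrt\Delta\,\omega$, so
$\Omega_0=\langle1,x,x^2\rangle\omega$ is stable under $\Ca$. Nilpotence
gives $\Ca(x\omega)\in\ker\Ca$. By~\eqref{eq:choice}, $\Delta$ is a nonzero
constant.

Differentiating $\adj(L)L=\Delta$ gives $\adj(L)B=\adj(B)L$, and hence
\[
 \Delta v'=\adj(L)(Bv+P')=\adj(B)v^{(2)}+(\adj(L)P)'.
\]
So $\Ca(v\omega)\equiv\adj(B)^{(1/2)}v\omega$ modulo $\Omega_0$.
By nilpotence, $\det B=0$, and if $B$ is triangular then its diagonal
is zero.

We have $\det A=0$ because $\Delta$ is constant. Also $A\ne0$, for
otherwise the Jacobian matrix at a point with $u=0$ would have rank at
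most one. A substitution $v\mapsto Gv$ with $G\in\GL_2(\F_Q)$ replaces $A$
by $(G^{(2)})^{-1}AG$. This is a change of basis for the semilinear map
$v\mapsto(Av)^{(1/2)}$, which has rank one. According as its image and
kernel coincide or not, we may assume that
\[
 A=\begin{pmatrix}0&0\\s&0\end{pmatrix}\qquad\text{or}\qquad
 A=\begin{pmatrix}s&0\\0&0\end{pmatrix},\qquad s\ne0 .
\]

In the first case, the coefficient of $x^3$ in $\det L$ gives $L_2'=0$.
Then $B$ is triangular, so $L_1,L_2,L_4$ are constants. As $\det L$ is a
nonzero constant, $L_2=0$ and $L_1L_4\ne0$. Rescaling $T$ and $U$
gives~\eqref{eq:formA}.

In the second case, the same coefficient gives $L_4'=0$. Then
$L_2'L_3'=\det B=0$, so $B$ is triangular and $L_1'=0$. Since
$\deg L_2L_3\le1$, it follows that $L_4=0$ and that $L_2,L_3$ are nonzero
constants. An affine change of $x$ and a rescaling of $U$
give~\eqref{eq:formB}.
\end{proof}

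\section{Rational points on the quartic cover}\label{sec:points}

The curves~\eqref{eq:formB} are those for which the bound
$\#C(\F_Q)\le2Q+1$ is proved in~\cite[Theorem~1.2(ii)]{ATV}. The computation
below refines that bound to an equality of zeta functions, in the spirit
of Recillas's trigonal construction.

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
If $C$ is hyperelliptic, the double cover has a single branch point by the
Deuring--Shafarevich formula. This point is rational, so $C$ is itself a
curve as in~(ii). Otherwise Lemma~\ref{lem:normal} applies. Let $K$ be any
finite extension of $\F_Q$.

\smallskip\noindent\emph{The form~\eqref{eq:formB}.}
The number of affine $K$-points is
\[
 |K|^{-2}\sum_{x,T,U,\lambda,\mu\in K}
 \psi\bigl(\lambda^2(T^2+x^2T+U+P_1)+\mu^2(U^2+\tau^2T+P_2)\bigr).
\]
Summation over $U$ and $T$ imposes $\mu=\lambda^2$ and
$\lambda=\lambda^2x^2+\lambda^4\tau^2$. The terms with $\lambda=0$
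contribute $|K|$. For $\lambda=z^2\ne0$, we get $x=z^{-1}+\tau z^2$. Put
\[
 f(z)=z^4P_1(z^{-1}+\tau z^2)+z^8P_2(z^{-1}+\tau z^2).
\]
This is a polynomial, and $f(0)$ is the coefficient of $x^4$ in $P_1$.
At infinity, $\bar T^2+\bar T=f(0)$ and $\bar U$ is uniquely determined,
which gives $1+\psi(f(0))$ points. Therefore
\[
 \#C(K)=|K|+1+\sum_{z\in K}\psi(f(z)).
\]
By the Hasse--Weil bound for large $K$, the reduced form of $f$ is not
constant. Thus $y^2+y=f(z)$ is a curve with the same zeta function as $C$.
Its genus is then five, and~(ii) holds.

\smallskip\noindent\emph{The form~\eqref{eq:formA}.}
Adding a multiple of $x^2$ to $T$, we may assume that $\deg P_1\le3$.
The coefficient $c$ of $x^3$ in $P_1$ is nonzero, as $C$ is not
hyperelliptic. Thus $D:T^2+T=P_1$ is an elliptic curve. If $r^2=s$, then
$y=T$ and $z=U+rxT$ satisfy $z^2+z=\tau y+sx^2P_1+P_2$, and~(i) holds.

Suppose that $r^2\ne s$. Both $C$ and $D$ have one point at infinity, so
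\begin{align*}
 \#C(K)-\#D(K)
 &=|K|^{-1}\sum_{x,T,\lambda\in K}
 \psi\bigl(\lambda^2(T^2+T+P_1)+(sx^2+rx+\tau)T+P_2\bigr)\\
 &=\sum_{\lambda^2+\lambda=sx^2+rx+\tau}\psi(\lambda^2P_1+P_2).
\end{align*}
The conic in the last sum is an affine line with coordinate
$z=\lambda+\sqrt s\,x$. Indeed, $x=\kappa(z^2+z+\tau)$ with
$\kappa=(r+\sqrt s)^{-1}$. The polynomial
\[
 f(z)=(z^2+sx^2)P_1(x)+P_2(x)
\]
has degree ten, and its coefficients of $z^9$ and $z^7$ are $sc\kappa^5$
and $c\kappa^3$. Reduction does not change these two coefficients.
By~\cite[Theorem~1.1(II)]{SZ}, a curve $y^2+y=\sum_{i\le9}c_iz^i$ with
$c_9c_7\ne0$ has first Newton slope $1/3$. The point counts show that the
Frobenius eigenvalues of $y^2+y=f(z)$ occur among those of $C$. This is
impossible, since $C$ is supersingular.
\end{proof}

\section{Fiber products of Artin--Schreier curves}\label{sec:fiber}

In this section $Q=q^2=2^{2m}$. For $c,d\in k$, let $W(c,d)\subset k$ be the
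set of roots of the additive polynomial
\[
 E_{c,d}(x)=c^4x^{16}+d^4x^8+d^2x^2+cx .
\]
Its dimension over $\F_2$ is four if $c\ne0$, and two if $c=0\ne d$.
For $f=cx^5+dx^3+ex+e'\in\F_Q[x]$, the function $\phi=\Tr f$ is quadratic
on $\F_Q$, with polar form $\Tr(y^4E_{c,d}(x))$. Hence, as in~\cite{GV92},
\begin{equation}\label{eq:square}
 S(f)^2=Q\sum_{v\in W(c,d)\cap\F_Q}(-1)^{\phi(v)+\phi(0)} .
\end{equation}

\subsection{The signs}

Fix $c\in\F_Q^*$ and distinct $d_1,d_2\in\F_Q$. We consider the polynomials
\[
 f_i=cx^5+d_ix^3+e_ix+e_i'\quad(i=1,2),\qquad f_3=f_1+f_2,
\]
where $e_i,e_i'$ vary in $\F_Q$. Let $C(f_1,f_2)$ be the curve
$y_1^2+y_1=f_1$, $y_2^2+y_2=f_2$. Its Jacobian is isogenous to the product
of the Jacobians of the three curves $y^2+y=f_i$; see~\cite{GV95}.
Thus it has genus five, and
\begin{equation}\label{eq:count}
 \#C(f_1,f_2)(\F_Q)=Q+1+S(f_1)+S(f_2)+S(f_3).
\end{equation}
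Put $W_1=W(c,d_1)$, $W_2=W(c,d_2)$ and $W_3=W(0,d_1+d_2)$. Since $E_{c,d}$
is additive in $(c,d)$, any two of these spaces have the same intersection.
Let $w\le2$ be its dimension.

\begin{proposition}\label{prop:signs}
If some $C(f_1,f_2)$ is extremal, then $W_1,W_2,W_3\subseteq\F_Q$.
Whenever these inclusions hold, we have $m+w\ge5$, and moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item if $m+w>5$, the curves $C(f_1,f_2)$ include a maximal and a minimal
curve;
\item if $m+w=5$, the extremal curves among them are all
$\F_Q$-isomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\phi_i=\Tr f_i$, with polar form $B_i$. By~\eqref{eq:square}, $|S(f_i)|$
attains the Weil bound exactly when $W_i\subseteq\F_Q$ and $\phi_i$ is
constant on $W_i$. This proves the first assertion. Now assume the
inclusions, so that $W_i$ is the radical of $B_i$. Call $(\phi_1,\phi_2)$
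admissible if $\phi_i$ is constant on $W_i$ for $i=1,2,3$.

Varying $e_i,e_i'$ adds an arbitrary affine function to $\phi_i$. Since
$\phi_i$ is affine on $W_i$, we can make $\phi_1$ vanish on $W_1$ and $\phi_2$
on $W_2$. Then $\phi_3$ is linear on $W_3$ and zero on $W_1\cap W_3$. Add to
$\phi_1$ a linear form which is zero on $W_1$ and agrees with $\phi_3$ on
$W_3$. This gives an admissible pair with $\phi_i(0)=0$, which we fix.

For any admissible pair, let $\varepsilon$ be the product of the signs of
the three sums $S(f_i)$. Adding constants to $\phi_1,\phi_2$ changes the
signs in pairs, and can make all three equal to $\varepsilon$. The
resulting curve is maximal if $\varepsilon=1$, and minimal if
$\varepsilon=-1$.

Let $\Lambda$ be the space of $\F_2$-linear forms on $\F_Q$ vanishing on
$W_1+W_2$. It has dimension $2m-8+w$. For $\lambda\in\Lambda$, the pair
$(\phi_1+\lambda,\phi_2+\lambda)$ is admissible, with the same $\phi_3$.
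Choose $v_1,v_2$ with $\lambda=B_1(v_1,\cdot)=B_2(v_2,\cdot)$; each $v_i$ is
unique modulo $W_i$. Since
$\phi_i(x)+\lambda(x)=\phi_i(x+v_i)+\phi_i(v_i)$, the effect on
$\varepsilon$ is multiplication by $(-1)^{\chi(\lambda)}$, where
\[
 \chi(\lambda)=\phi_1(v_1)+\phi_2(v_2).
\]
This is a quadratic form on $\Lambda$, with polar form
$(\lambda,\lambda')\mapsto\lambda'(v_1+v_2)$. So $\lambda$ is in the radical
exactly when $v_1+v_2\in W_1+W_2$, that is, when we can take $v_1=v_2$.
As $B_3=B_1+B_2$, the radical is
\begin{equation}\label{eq:radical}
 \{B_1(v,\cdot):v\in W_3\},
\end{equation}
of dimension $2-w$. Hence the polar form has rank $2(m+w-5)$, and
$m+w\ge5$. If the rank is positive, then $\chi$ is not constant, and both
values of $\varepsilon$ occur. This proves~(i).

Suppose that $m+w=5$, and take two admissible pairs. The substitution
$x\mapsto x+v$ adds $B_i(v,\cdot)$ and a constant to $\phi_i$. After such a
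translation, the two functions $\phi_3$ differ by a constant. Up to
constants, the pairs then differ by $(\lambda,\lambda)$ with
$\lambda\in\Lambda$. Now $\Lambda$ equals~\eqref{eq:radical}, so a further
translation removes $\lambda$. In particular, the two pairs have the same
$\varepsilon$. If both curves are extremal, all six signs equal
$\varepsilon$, so the remaining constants are zero. After the translation,
the corresponding polynomials $f_i$ therefore differ by polynomials of the
form $h^2+h$. This proves~(ii).
\end{proof}

\subsection{Rational radicals}

We parametrize $W(c,d)$ by means of the Dickson invariants of
$\SL_2(\F_4)$,
\[
 \delta=a^4b+ab^4,\qquad \gamma=(a^{16}b+ab^{16})/\delta .
\]
This choice is suggested by Moret-Bailly's pencil of supersingular abelian
surfaces~\cite{MB}. If $\xi=a/b$ and $u=\xi^4+\xi$, then
\begin{equation}\label{eq:dickson}
 \delta=b^5u,\qquad \gamma=b^{12}(u^3+1).
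\end{equation}

\begin{lemma}\label{lem:dickson}
Let $a,b\in k$ with $\delta\ne0$. Then $W(\delta^4,\gamma)$ consists of the
elements $h^2/\delta^2$, where
\[
 h=\epsilon_1a^3+\lambda a^2b+\lambda^2ab^2+\epsilon_2b^3,\qquad
 \epsilon_1,\epsilon_2\in\F_2,\quad\lambda\in\F_4 .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:dickson}, the value of $E_{\delta^4,\gamma}$ at
$b^6/\delta^2=b^{-4}u^{-2}$ is
\[
 b^{16}\bigl(u^{-16}+(u^{12}+1)u^{-16}+(u^6+1)u^{-4}+u^2\bigr)=0 .
\]
By invariance of $\delta$ and $\gamma$, each $(a+\lambda b)^6/\delta^2$ with
$\lambda\in\F_4$ is also a root. The listed elements are sums of these
roots. They are distinct, because a nonzero form $h$ has all its zeros in
$\PP^1(\F_4)$, whereas $\xi\notin\F_4$. This accounts for all sixteen roots.
\end{proof}

\begin{proposition}\label{prop:existence}
If $m\ge5$, there are maximal and minimal curves of genus five over $\F_Q$.
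\end{proposition}
\begin{proof}
For $s\in\F_Q^*$, take
\[
 c=s^2,\qquad d_1=s^2+s,\qquad d_2=s^2+s+1 .
\]
Then $W_3=\F_4$ and $1\in W_1\cap W_2$, so $m+w>5$. By
Proposition~\ref{prop:signs}, it suffices to find $s$ with
$W_1,W_2\subseteq\F_Q$.

Suppose that $s=u^{-3}$, where $u=\xi^4+\xi$ and $\xi\in\F_Q$. Take
$b=u^{-1/2}$ and $a=\xi b$. Then~\eqref{eq:dickson} gives
$(\delta^4,\gamma)=(c,d_1)$, so $W_1\subseteq\F_Q$ by
Lemma~\ref{lem:dickson}.

Suppose that $s=v^6+v^{-6}$ with $v\in\F_Q^*$. Take
$a=\zeta^2v+\zeta v^{-1}$ and $b=\zeta v+\zeta^2v^{-1}$, where
$\zeta\in\F_4\setminus\F_2$. Then $a^2+ab+b^2=1$ and $\delta=v^3+v^{-3}$.
With $e=ab$, we have $(a^3+b^3)^2=1+e$ and $\delta^2=e^2(1+e)$. Thus
\[
 \gamma=(a^3+b^3)^4+e^3(a^3+b^3)^2+e^6=\delta^4+\delta^2+1 .
\]
So $(\delta^4,\gamma)=(c,d_2)$, and $W_2\subseteq\F_Q$.

Both conditions are met if the elliptic curve $D:y^3=v^3+1$ has an affine
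$\F_Q$-point with $vy\ne0$ and $\Tr_{\F_Q/\F_4}(v/y^2)=0$. Indeed, we can
then take $u=v^2/y^4$, for which $u^{-3}=v^6+v^{-6}$.

The poles of $v/y^2$ are the three points with $y=0$, and at each of them
$v=v_0+O(y^3)$ with $v_0\ne0$. For $\lambda\in\F_4^*$, the pole of
$\lambda v/y^2$ thus reduces to a simple pole, and the cover
$z^2+z=\lambda v/y^2$ of $D$ has genus four. So the sum of
$\psi(\lambda v/y^2)$ over the other points of $D(\F_Q)$ has absolute value
at most $6q$. Averaging over $\lambda\in\F_4$, we find at least
\[
 \tfrac14\bigl(q^2+1-2q-3-18q\bigr)
\]
points at which the trace to $\F_4$ vanishes. For $q\ge32$ this exceeds six,
which is the number of points with $v=0$ or $v=\infty$.
\end{proof}

\section{Maximal and minimal curves over
\texorpdfstring{$\F_{2^{2m}}$}{fields of even square order}}
\label{sec:application}

It remains to treat $m\le4$. We first exclude the second alternative of
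Theorem~\ref{thm:structural}.

\begin{lemma}\label{lem:eleven}
If $Q=2^{2m}$ with $m\le4$, and $f\in\F_Q[x]$ has degree eleven, then
$|S(f)|<10\cdot2^m$.
\end{lemma}
\begin{proof}
For $m\le3$ the bound $|S(f)|\le Q$ suffices. Let $Q=256$, and let
$f=\sum c_ix^i$ be reduced. We have
\[
 S(f)^2=\sum_{b\in\F_{256}}S_b,\qquad S_b=S\bigl(f(x+b^2)+f(x)\bigr).
\]
Up to an affine function of $x$, the trace of $f(x+b^2)+f(x)$ equals
$\Tr(A_1x^3+A_2x^5+A_3x^9)$, where
\[
 A_1=c_{11}b^{16}+c_7b^8+\sqrt{c_7}\,b,\qquad
 A_2=c_7b^4+\sqrt{c_{11}}\,b,\qquad A_3=c_{11}b^4 .
\]
If its polar form has rank $r$, then $|S_b|\le2^{8-r/2}$. Extend scalars
to $k$ and use the coordinates $x^{2^i}$, for $i\in\mathbb Z/8$. The polar
form then has entry $A_l^{2^i}$ in position $(i,i+l)$, for $l=1,2,3$.
Thus $r\ge2$ when $b\ne0$. The Pfaffian on the indices $0,1,2,3$ is
\[
 A_1^5+A_2^3+A_3A_1^2,
\]
a polynomial of degree $80$ in $b$. So $r\ge4$ for all but at most $80$
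values of $b$. Hence
\[
 S(f)^2\le256+80\cdot128+175\cdot64=21696<160^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:256}
Let $c\in\F_{256}^*$ and $d\in\F_{256}$ satisfy $W(c,d)\subseteq\F_{256}$.
If $d=0$, then $c^3$ is a fifth power in $\F_{256}$. If $d\ne0$, then
$c^3/d^5$ is a root of $X^4+X+1$. Consequently, $d^5$ is determined by $c$.
\end{lemma}
\begin{proof}
If $d=0$, a nonzero $x\in W(c,0)$ satisfies $c^3=x^{-15}$. Let $d\ne0$.
Choose $\xi\in k\setminus\F_{16}$ such that $u=\xi^4+\xi$ satisfies
\[
 \frac{c^3}{d^5}=\frac{u^{12}}{(u^3+1)^5}=\frac{u^{17}}{(u^4+u)^5}
 =:j(\xi).
\]
Choose $b$ with $b^{20}u^4=c$. After multiplying $b$ by a fifth root of
unity, we have $(c,d)=(\delta^4,\gamma)$ at $(\xi b,b)$. Taking ratios of
the roots in Lemma~\ref{lem:dickson} shows that
$\lambda\xi^2+\lambda^2\xi\in\F_{256}$ for all $\lambda\in\F_4$. Thus
$\xi\in\F_{256}\setminus\F_{16}$.

The group $\SL_2(\F_4)$ has order $60$ and acts freely on these $240$
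elements, since the fixed points of its nontrivial elements lie in
$\PP^1(\F_{16})$. As $j=\delta^{12}/\gamma^5$ is invariant, it takes at
most four values there. If $u^4+u=1$, then $\xi^{16}=\xi+1$, so
$\xi\in\F_{256}\setminus\F_{16}$ and $j(\xi)=u^2$. Hence the values are
exactly the four roots of $X^4+X+1$.

These roots have order fifteen, and their $51$st powers are the four
primitive fifth roots of unity. So they represent the four nontrivial
classes of $\F_{256}^*$ modulo fifth powers. The class of $c^3$ therefore
decides whether $d=0$, and otherwise determines $c^3/d^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:existence} covers $m\ge5$, and
Proposition~\ref{prop:417} shows that the curves $C_\alpha$ are maximal
over $\F_{256}$.

Let $C$ be extremal of genus five over $\F_Q$, where $Q=2^{2m}$ and
$m\le4$. By Lemmas~\ref{lem:extremal} and~\ref{lem:eleven}, it has equations
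as in Theorem~\ref{thm:structural}(i). If $\Tr\tau=1$, the substitution
$y\mapsto y+1$ changes the sign of $\psi(\tau y+f(x))$. Then $C$ has as many
rational points as the elliptic curve $y^2+y=p(x)$, and is not extremal.
So $\tau=\mu^2+\mu$ with $\mu\in\F_Q$, and replacing $z$ by $z+\mu y$
removes $\tau$. Thus $C$ is one of the curves $C(f_1,f_2)$ of
Section~\ref{sec:fiber}.

By Proposition~\ref{prop:signs}, the spaces $W_i$ lie in $\F_Q$ and
$w\ge5-m\ge1$. Rescale $x$ so that $1\in W_1\cap W_2$. Then
\begin{equation}\label{eq:normalized}
 d_1+d_2=1,\qquad W_3=\F_4,\qquad c^4+c=d_1^4+d_1^2 .
\end{equation}
On $\F_4$, the polynomial $E_{c,d_1}$ agrees with $(d_1^4+d_1^2)(x^2+x)$.
Hence $w=2$ forces $d_1d_2=0$.

If $m\le3$, then $m=3$ and $w=2$, so $W(c,0)\subseteq\F_{64}$. This is
impossible, because $W(c,0)$ is a nonzero vector space over $\F_{16}$.

Thus $m=4$. Lemma~\ref{lem:256} gives $d_1^5=(d_1+1)^5$, that is,
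$d_1^4+d_1+1=0$. In particular, $w=1$. Put $\alpha=d_1$, so that
$d_2=\alpha^4$. By~\eqref{eq:normalized}, $c^4+c=\alpha^{10}$, which has the
following four solutions.
\[
\begin{array}{c|cccc}
 c&\alpha^3&\alpha^{12}&\alpha^{11}&\alpha^{14}\\\hline
 c^3/d_1^5&\alpha^4&\alpha&\alpha^{13}&\alpha^7
\end{array}
\]
Lemma~\ref{lem:256} excludes the last two. So $c=d_1^3$ or $c=d_2^3$.
Interchanging $d_1,d_2$ and renaming $\alpha$ if necessary, we have
$(c,d_1,d_2)=(\alpha^3,\alpha,\alpha^4)$. The maximal curve $C_\alpha$ has
the same parameters. Since $m+w=5$, Proposition~\ref{prop:signs}(ii) gives
$C\simeq C_\alpha$. In particular, $C$ is not minimal.

It remains to distinguish the four curves. A bielliptic curve of genus five
is not hyperelliptic, by the Castelnuovo--Severi inequality. On $C_\alpha$
we have $\divi(dx)=8P$, where $P$ is the pole of $x$, so $x$ is the map
defined by $|\theta|$. Its only branch value is infinity. An isomorphism
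between two of the curves therefore induces an affine substitution in $x$,
and matches their intermediate covers of genus two. Such a substitution
preserves $c^3/d^5$, which equals $\alpha^4$ for both covers attached to
$C_\alpha$. Hence the four curves are pairwise nonisomorphic.
\end{proof}

\begin{remark}
For $m\ge5$, the condition $\Ca^m=0$ no longer forces $a(C)\ge2$. Thus
Theorem~\ref{thm:structural} does not classify the extremal curves over
these fields. Together with $N_{64}(5)=140$ from~\cite{ATV},
Theorem~\ref{thm:main} gives $N_{2^{2m}}(5)$ for all $m\ge3$. It does not
determine $N_{16}(5)$.
\end{remark}

\appendix
\section{The point count over \texorpdfstring{$\F_{256}$}{F256}}

\begin{proposition}\label{prop:417}
If $\alpha^4+\alpha+1=0$, then $\#C_\alpha(\F_{256})=417$.
\end{proposition}
\begin{proof}
We have $C_\alpha=C(f_1,f_2)$ with
\[
 f_1=\alpha^3x^5+\alpha x^3+\alpha^9x,\qquad
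 f_2=\alpha^3x^5+\alpha^4x^3+x,\qquad f_3=x^3+\alpha^7x .
\]
Since $f_2(x)=f_1(\alpha^6x)$, we have $S(f_2)=S(f_1)$. Write $\Tr_{16}$ for
the absolute trace of $\F_{16}$. It vanishes at $\alpha^i$, for $0\le i<15$,
exactly when $i\in\{0,1,2,4,5,8,10\}$.

Let $\vartheta^2+\vartheta=\alpha^3$, so that $\F_{256}=\F_{16}(\vartheta)$.
The traces of $\vartheta,\vartheta^3,\vartheta^5$ to $\F_{16}$ are
$1,\alpha^{14},\alpha^8$. For $f=cx^5+dx^3+ex\in\F_{16}[x]$ and
$u,v\in\F_{16}$, it follows that
\[
 \Tr f(u\vartheta+v)=\Tr_{16}\bigl(f^*(u)+v^4E_{c,d}(u)\bigr),\qquad
 f^*(u)=c\alpha^8u^5+d\alpha^{14}u^3+eu .
\]
Summing over $v$ gives
\[
 S(f)=16\sum_{u\in W(c,d)\cap\F_{16}}(-1)^{\Tr_{16}f^*(u)} .
\]
For $f_3$, the sum runs over $\F_4$. For $f_1$, it runs over the radical of
an alternating form on $\F_{16}$, which has even dimension. This radical is
not all of $\F_{16}$, since $E_{\alpha^3,\alpha}$ agrees there with the
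polynomial $\alpha^4u^8+\alpha^2u^2+\alpha^{10}u$. It contains $1$ and
$\alpha^6$, so it is their span. The values are
\[
\begin{array}{c|cccc}
 u&0&1&\alpha^6&\alpha^{13}\\\hline
 f_1^*(u)&0&\alpha^8&\alpha^{10}&\alpha^4\\
 \Tr_{16}&0&0&0&0
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 u&0&1&\alpha^5&\alpha^{10}\\\hline
 f_3^*(u)&0&\alpha&\alpha^5&\alpha^{13}\\
 \Tr_{16}&0&0&0&1
\end{array}
\]
Thus $S(f_1)=S(f_2)=64$ and $S(f_3)=32$. By~\eqref{eq:count}, the curve has
$257+160=417$ rational points.
\end{proof}

\end{document}
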